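\documentclass[reqno, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\Cantor}{{\mathcal C}}
\newcommand{\cyl}[1]{\langle #1 \rangle}

\begin{document}

\title[Homeomorphic product measures]{A short proof of the
Dougherty--Mauldin theorem on homeomorphic product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_r$ be the coin-tossing measure with bias $r$ on the Cantor
space. Dougherty and Mauldin proved that $\mu_r$ and $\mu_s$ are
homeomorphic whenever $r$ and $s$ are refinable and binomially
equivalent, and verified these hypotheses for the pair given by
$s=r^2$, $r=1-s^2$. We give short, self-contained proofs of both
results. The two measure spaces are shown to be limits of the same
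sequence of finite spaces. A rescaling argument then shows that
refinability need only be assumed for one of the two numbers. This
removes the computation from the example, and it requires no
characterization of refinable numbers.
\end{abstract}

\maketitle

A homeomorphism $h$ of a topological space carries each Borel measure
$\mu$ to the measure $\mu\circ h^{-1}$, and measures related in this
way are called {\it homeomorphic}. On a cube, Oxtoby and Ulam \cite{OU}
showed that the obvious necessary conditions for being homeomorphic to
Lebesgue measure are sufficient. On the Cantor space
$\Cantor=\{0,1\}^{\mathbb N}$ there are arithmetic obstructions,
because a homeomorphism preserves the countable set of measures of
clopen sets.

Throughout, $r$ and $s$ lie in $(0,1)$, and $\mu_r$ is the product
measure on $\Cantor$ under which each coordinate equals $1$ with
probability $r$. For a finite word $e$, the {\it cylinder} $\cyl e$
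consists of the sequences with prefix $e$. If $e$ has $a$ ones and $b$
zeros, then $\mu_r\cyl e=r^a(1-r)^b$. These numbers, including $1$, are
the {\it cylinder sizes} for $r$. Every clopen set is a union of
cylinders given by words of one length, which can be taken as large as
we please.

\begin{definition}\label{bindef}
The number $s$ is binomially reducible to $r$ if $s=\mu_r(U)$ for some
clopen set $U$; that is, if $s=\sum_{i=0}^n a_ir^i(1-r)^{n-i}$ with
integers $0\le a_i\le\binom ni$. If each of $r$ and $s$ is reducible to
the other, they are binomially equivalent, and we write $r\approx s$.
\end{definition}

If $\mu_r$ and $\mu_s$ are homeomorphic, then $r\approx s$. By results
of Navarro-Berm\'udez \cite{NB} and Huang \cite{H}, this forces
$s\in\{r,1-r\}$ when $r$ is rational, transcendental, or a quadratic
integer. The first nontrivial homeomorphic pair was found by
Navarro-Berm\'udez and Oxtoby \cite{ONB}. Mauldin \cite{Ma} asked
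whether $r\approx s$ is always sufficient, and Austin \cite{Au} showed
that it is not. Dougherty and Mauldin \cite{DM} introduced an extra
hypothesis under which it is.

\begin{definition}\label{refdef}
The number $r$ is refinable if, whenever $\mu_r\cyl e=t_1+\dots+t_m$
and the $t_j$ are cylinder sizes for $r$, the cylinder $\cyl e$ has a
partition into clopen sets of $\mu_r$-measures $t_1,\dots,t_m$.
\end{definition}

(In \cite{DM} the list $t_1,\dots,t_m$ is required to have a refinement
which is a ``tree partition,'' meaning the list of sizes in a partition
of $\cyl e$ into cylinders. Grouping those cylinders shows that the two
conditions are the same.)

The main theorem of \cite{DM} says that binomially equivalent refinable
numbers give homeomorphic measures. It is applied there to the pair
$s=r^2$, $r=1-s^2$. Refinability of $r$ is obtained from Selmer's
irreducibility theorem \cite{S}, and refinability of $s$ from a long
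computation with rewriting rules. Dougherty, Mauldin and Yingst
\cite{DMY} later characterized the polynomials occurring in
Definition~\ref{bindef} and gave an algebraic criterion for
refinability which covers this pair. Yingst \cite{Y} went on to
determine exactly when $\mu_r$ and $\mu_s$ are homeomorphic. Another
route to such examples combines Akin's classification of good measures
\cite{Ak} with the determination of the good $\mu_r$ in \cite{ADMY}.

Our aim is to prove the theorem and its application directly, using
none of these results. Theorem~\ref{main} is the main theorem of
\cite{DM}. Theorem~\ref{transfer} shows that one of its two
refinability hypotheses can be dropped, and Theorem~\ref{trinomial}
supplies the remaining one for the examples. The contribution lies in
the proofs: the statements of Theorems~\ref{transfer}
and~\ref{trinomial} can also be deduced from the criterion of
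\cite{DMY}.

Let $M_r$ be the set of nonempty finite sums of cylinder sizes for $r$.
It is closed under addition and multiplication. In
Definition~\ref{refdef} we may allow arbitrary $t_j\in M_r$, since we
can expand each $t_j$ into cylinder sizes and then reunite the
corresponding clopen sets. If $s$ is reducible to $r$, then $s$ and
$1-s$ belong to $M_r$, so $M_s\subseteq M_r$. Hence
\begin{equation}\label{sameM}
r\approx s \quad\text{implies}\quad M_r=M_s .
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{DM}}]\label{main}
If $r\approx s$ and both numbers are refinable, then $\mu_r$ and
$\mu_s$ are homeomorphic.
\end{theorem}

\begin{proof}
Let $W_n(r)$ be the finite probability space of words of length $n$, in
which $e$ has weight $\mu_r\cyl e$. We claim that for every
measure-preserving map $\varphi\colon W_b(s)\to W_a(r)$ there are
$c>\max(a,b)$ and a measure-preserving map
$\psi\colon W_c(r)\to W_b(s)$ such that $\varphi\circ\psi$ is
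truncation to length $a$.

Indeed, for $e\in W_a(r)$ the weights of the words
$w\in\varphi^{-1}(e)$ lie in $M_s=M_r$ and have sum $\mu_r\cyl e$. So
$\cyl e$ has a partition into clopen sets $U_w$, $w\in\varphi^{-1}(e)$,
with $\mu_r(U_w)=\mu_s\cyl w$. Take $c$ so large that all the $U_w$
depend only on the first $c$ coordinates, and put $\psi(v)=w$ when
$\cyl v\subseteq U_w$.

The claim also holds with $r$ and $s$ exchanged. Iterating it, starting
from the map of $W_1(s)$ onto the one-point space $W_0(r)$, gives
measure-preserving maps
$$
W_{n_0}(r)\longleftarrow W_{n_1}(s)\longleftarrow
W_{n_2}(r)\longleftarrow W_{n_3}(s)\longleftarrow\cdots
$$
in which $n_0<n_1<\cdots$ and any two consecutive arrows compose to a
truncation. Passing to a subsequence changes neither the topology nor
the measure of an inverse limit. The even terms have limit
$(\Cantor,\mu_r)$, and the odd terms have limit $(\Cantor,\mu_s)$.
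\end{proof}

Explicitly, if $\varphi_k$ is the arrow ending at $W_{n_k}$, the
homeomorphism is given by $h(x)|n_k=\varphi_k(x|n_{k+1})$ for odd $k$.
The same formula for even $k$ gives its inverse.

The alternation between $r$ and $s$ is the back-and-forth idea of
\cite{DM}, here put in the intertwining form familiar from Bratteli
\cite{Br} and Elliott \cite{El}. (See \cite{BKW} for a general
treatment of inverse sequences of finite probability spaces.) Because
each stage is a full level of the binary tree, there are no matched
partitions to maintain, no mesh conditions, and no limit map to
construct and verify.

The next theorem is the one that replaces the computation in \cite{DM}.
It begins by looking at the two constant words, a standard device in
this subject (see \cite{Au,DMY,Y}). The relevance of units to rescaling
clopen sets appears in \cite{ADMY}.

\begin{theorem}\label{transfer}
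If $r\approx s$ and $r$ is refinable, then $s$ is refinable.
Consequently $\mu_r$ and $\mu_s$ are homeomorphic.
\end{theorem}

\begin{proof}
Write $M=M_r=M_s$, as \eqref{sameM} allows. For some $n\ge1$, the words
of length $n$ split into two sets of total $\mu_r$-weights $s$ and
$1-s$. One of these sets omits $0\cdots0$, so a factor $r$ can be taken
out of each of its weights. One of them, possibly the same one, omits
$1\cdots1$, so a factor $1-r$ can be taken out of each of its weights.
Thus
$$
s=c_1u_1,\qquad 1-s=c_0u_0,\qquad c_0c_1=r(1-r),
$$
where $c_0,c_1$ are cylinder sizes for $r$ and $u_0,u_1\in M$. In
particular $s(1-s)=r(1-r)u_0u_1$. By symmetry,
\begin{equation}\label{divides}
r(1-r)=s(1-s)v\quad\text{for some }v\in M .
\end{equation}
Hence $u_0u_1v=1$, so $1/u_0$ and $1/u_1$ belong to $M$.

Now let $\sigma=\mu_s\cyl e=s^a(1-s)^b$, and suppose that
$\sigma=t_1+\dots+t_m$ with $t_j\in M$. The number $\rho=c_1^ac_0^b$ is
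a cylinder size for $r$, and $\rho/\sigma=u_1^{-a}u_0^{-b}\in M$. So
the numbers $t_j\rho/\sigma$ lie in $M$ and have sum $\rho$. As $r$ is
refinable, they are the $\mu_r$-measures of the sets in a clopen
partition of a cylinder. Deleting the prefix of that cylinder gives a
clopen partition $V_1,\dots,V_m$ of $\Cantor$ with
$\mu_r(V_j)=t_j/\sigma$.

Choose a set $E$ of words of a common length $\ell$ with total
$\mu_s$-weight $r$. Let $g\colon\Cantor\to\Cantor$ cut a sequence into
blocks of length $\ell$ and replace each block by $1$ if it is in $E$
and by $0$ otherwise. Then $g$ is continuous and
$\mu_s\circ g^{-1}=\mu_r$. The clopen sets $g^{-1}(V_j)$ therefore
partition $\Cantor$ and have $\mu_s$-measures $t_j/\sigma$. Prefixing
$e$ turns them into a clopen partition of $\cyl e$ with
$\mu_s$-measures $t_j$. So $s$ is refinable, and Theorem~\ref{main}
applies.
\end{proof}

It remains to find one refinable number in each class of interest. The
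following is proved in \cite[Theorem 3]{DM} for $n\not\equiv5\pmod6$
and is stated there without proof for the other $n$. We keep from
\cite{DM} the reduction to $n$ consecutive powers of $r$, but replace
Selmer's theorem by a counting inequality. The limit behind that
inequality is an easy case of the renewal theorem \cite{EFP}, and we
include its proof.

\begin{theorem}\label{trinomial}
If $n\ge2$ and $r^n+r=1$, then $r$ is refinable.
\end{theorem}

\begin{proof}
Give the letter $1$ cost $1$ and the letter $0$ cost $n$, so that a
word of total cost $k$ defines a cylinder of measure $r^k$. Let
$N_k\ge1$ be the number of words of cost $k\ge0$, and put $z_k=r^kN_k$.
For $k\ge n$ we have $N_k=N_{k-1}+N_{k-n}$, that is,
$$
z_k=rz_{k-1}+(1-r)z_{k-n}.
$$
For $k\ge n-1$, let $I_k\subset(0,\infty)$ be the smallest interval
containing $z_{k-n+1},\dots,z_k$. Each of $z_{k+1},\dots,z_{k+n}$ is a
convex combination of these numbers in which $z_k$ has weight at least
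$r^n$. So $I_{k+1}\subseteq I_k$ and $|I_{k+n}|\le(1-r^n)|I_k|$, and
$z_k$ tends to a limit $z>0$.

Suppose that $\mu_r\cyl e=r^a=r^{c_1}+\dots+r^{c_m}$. For all large $l$,
\begin{equation}\label{count}
N_{l-c_1}+\dots+N_{l-c_{m-1}}\le N_{l-a},
\end{equation}
because the two sides, multiplied by $r^l$, tend to $z(r^a-r^{c_m})$
and $zr^a$.

Fix a large $k$. For $c\in\{a,c_1,\dots,c_{m-1}\}$, cut a cylinder of
cost $c$ into smaller cylinders by appending letters until the cost
first reaches or exceeds $k$. This gives $N_{k-c}$ pieces of cost $k$.
A word that overshoots ends in $0$, so the other pieces have cost $k+i$
with $0<i<n$, and there are $N_{k+i-n-c}$ of them for each $i$. By
\eqref{count}, $\cyl e$ has at least as many pieces of each cost as
cylinders of costs $c_1,\dots,c_{m-1}$ have together. From its pieces
we can therefore assemble disjoint clopen sets of measures
$r^{c_1},\dots,r^{c_{m-1}}$. The rest of $\cyl e$ is clopen and has
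measure $r^{c_m}$.
\end{proof}

\begin{corollary}\label{examples}
Let $n\ge2$ and $r^n+r=1$. Then every $s\approx r$ is refinable, and
$\mu_s$ is homeomorphic to $\mu_r$. This applies to $s=r^d$ for each
divisor $d$ of $n$.
\end{corollary}

\begin{proof}
The first assertion combines Theorems~\ref{transfer}
and~\ref{trinomial}. If $s=r^d$, then $s$ is the $\mu_r$-measure of a
cylinder and $r=1-s^{n/d}$ is the $\mu_s$-measure of the complement of
a cylinder, so $s\approx r$.
\end{proof}

The case $n=4$, $d=2$ is the pair $s=r^2$, $r=1-s^2$ of
\cite[Theorem 4]{DM}. Here $r>s>1/2$, so $r$, $s$, $1-s$ and $1-r$ give
four distinct homeomorphic measures. For this pair, all that remains of
the computation is the identity $u_0u_1v=1$, which reads
$r^3(1+r)(1+r^2)=1$.

The other homeomorphic pairs announced in \cite{DM} are also cases of
Corollary~\ref{examples}. They are $n=6$ with $d=2,3$, and $n=8$ with
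$d=4$, and the pair $r^3+r^2=1$, $s=r^2$ of \cite{ONB}. For the last of
these, $x^5+x-1=(x^2-x+1)(x^3+x^2-1)$ gives $r^5+r=1$, and
$r=1-s(1-s)$ gives $s\approx r$. The corollary also answers the closing
question of \cite{DM}, whether all numbers binomially equivalent to
these trinomial roots are refinable.

We end with a remark on another problem listed in \cite{DM}.

\begin{problem}[{\cite[Problem 1067]{Ma}}]
Can infinitely many numbers be binomially equivalent to one another, or
give homeomorphic measures?
\end{problem}

They cannot. The proof of \eqref{divides} did not use refinability. It
shows that, for every $s\approx r$, both $s$ and $1-s$ are units of the
ring $\mathbb Z[r,1/r,1/(1-r)]$. By a theorem of Lang \cite{La}, the
equation $x+y=1$ has only finitely many solutions in units of a
finitely generated integral domain of characteristic $0$. So every
binomial equivalence class is finite. We make no claim that this remark
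is new.

\begin{thebibliography}{99}

\bibitem{Ak} {\sc E. Akin}, Good measures on Cantor space,
Trans. Amer. Math. Soc. 357 (2005), 2681--2722.

\bibitem{ADMY} {\sc E. Akin, R. Dougherty, R. D. Mauldin and
A. Yingst}, Which Bernoulli measures are good measures?,
Colloq. Math. 110 (2008), 243--291.

\bibitem{Au} {\sc T. D. Austin}, A pair of non-homeomorphic product
measures on the Cantor set, Math. Proc. Cambridge Philos. Soc. 142
(2007), 103--110.

\bibitem{BKW} {\sc W. Bielas, W. Kubi\'s and M. Walczy\'nska},
Homogeneous probability measures on the Cantor set, arXiv:1812.09565.

\bibitem{Br} {\sc O. Bratteli}, Inductive limits of finite dimensional
$C^*$-algebras, Trans. Amer. Math. Soc. 171 (1972), 195--234.

\bibitem{DM} {\sc R. Dougherty and R. D. Mauldin}, On homeomorphic
product measures on the Cantor set, arXiv:math/0411301.

\bibitem{DMY} {\sc R. Dougherty, R. D. Mauldin and A. Yingst}, On
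homeomorphic Bernoulli measures on the Cantor space,
Trans. Amer. Math. Soc. 359 (2007), 6155--6166.

\bibitem{El} {\sc G. A. Elliott}, On the classification of inductive
limits of sequences of semisimple finite-dimensional algebras,
J. Algebra 38 (1976), 29--44.

\bibitem{EFP} {\sc P. Erd\H{o}s, W. Feller and H. Pollard}, A property
of power series with positive coefficients, Bull. Amer. Math. Soc. 55
(1949), 201--204.

\bibitem{H} {\sc K. J. Huang}, Algebraic numbers and topologically
equivalent measures in the Cantor set, Proc. Amer. Math. Soc. 96
(1986), 560--562.

\bibitem{La} {\sc S. Lang}, Integral points on curves,
Inst. Hautes \'Etudes Sci. Publ. Math. 6 (1960), 27--43.

\bibitem{Ma} {\sc R. D. Mauldin}, Problems in topology arising from
analysis, in Open problems in topology (J. van Mill and G. M. Reed,
eds.), North-Holland, Amsterdam, 1990, pp.\ 617--629.

\bibitem{NB} {\sc F. J. Navarro-Berm\'udez}, Topologically equivalent
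measures in the Cantor space, Proc. Amer. Math. Soc. 77 (1979),
229--236.

\bibitem{ONB} {\sc F. J. Navarro-Berm\'udez and J. C. Oxtoby}, Four
topologically equivalent measures in the Cantor space,
Proc. Amer. Math. Soc. 104 (1988), 859--860.

\bibitem{OU} {\sc J. C. Oxtoby and S. M. Ulam}, Measure-preserving
homeomorphisms and metrical transitivity, Ann. of Math. 42 (1941),
874--920.

\bibitem{S} {\sc E. S. Selmer}, On the irreducibility of certain
trinomials, Math. Scand. 4 (1956), 287--302.

\bibitem{Y} {\sc A. Q. Yingst}, A characterization of homeomorphic
Bernoulli trial measures, Trans. Amer. Math. Soc. 360 (2008),
1103--1131.

\end{thebibliography}
\end{document}
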